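\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Hilbert's theorem for closed and triply periodic $C^{1,1}$ surfaces: branch points and Chebyshev nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a closed $C^{1,1}$ surface of constant Gauss curvature $K$, immersed in a three-manifold of constant curvature $c>K$, must be flat. Hence no triply periodic $C^{1,1}$ surface has constant negative curvature, and no closed hyperbolic surface has a $C^{1,1}$ isometric immersion in $\mathbb S^3$. Branch points are allowed, and nothing is assumed about the discontinuities of the second fundamental form. The obstruction is intrinsic: a closed surface carrying a uniformly nondegenerate Chebyshev net with finitely many singular points has total curvature zero. We also deduce a lower bound on the $L^1$ oscillation of the curvature of smooth periodic surfaces.

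\smallskip\noindent
{\bf AMS subject classification:} 53A05, 53C42, 35L70, 37E35.
\end{abstract}

\section{Introduction}

This paper concerns bounded weak solutions of the Gauss--Codazzi system
\begin{equation}\label{GC}
\det S=K-c,\qquad d^\nabla S=0
\end{equation}
on a closed surface $(\Sigma,g)$ with Gauss curvature $K$. The unknown $S$ is a symmetric endomorphism of $T\Sigma$. It represents the shape operator of an isometric immersion in a three-manifold of constant curvature $c$, and it is bounded when the immersion is of class $C^{1,1}$. We take $K$ constant and $K<c$, so that the system is hyperbolic.

The model case is $K=-1$, $c=0$, with a flat three-torus as ambient space. One then asks for a triply periodic surface of constant negative curvature. Such a surface would be the perfectly homogeneous saddle-shaped interface against which bicontinuous structures in soft matter are measured \cite{Hy}. Its absence is usually attributed to Hilbert's theorem.

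Here is what is known. Hilbert \cite{Hi} excluded complete smooth surfaces with $K=-1$ in $\R^3$. His proof uses the fact that the asymptotic curves form a Chebyshev net, together with the Hazzidakis formula \cite{Ha}. Hartman and Wintner \cite{HW} constructed this net for $C^2$ surfaces, and Efimov \cite{Ef} excluded complete $C^2$ surfaces with $K\le-1$. On a closed surface the $C^2$ case is elementary, since the asymptotic directions form continuous line fields and force $\chi(\Sigma)=0$. In the class $C^1$ there is no obstruction, by the Nash--Kuiper theorem \cite{Ku}.

These nonexistence arguments break down in $C^{1,1}$. A surface with bounded principal curvatures may have \emph{branch points}, near which it looks like a monkey saddle although its curvature stays away from zero. Rozendorn used them to show that Efimov's theorem is false in $C^{1,1}$; see \cite{Ro}. Branched surfaces with $K$ exactly $-1$ were built by Gemmer and Venkataramani \cite{GV}. Shearman and Venkataramani \cite{SV} developed their theory, extended the sine-Gordon equation to them, and gave evidence that branching greatly reduces the curvature of large hyperbolic discs. Derfner, Kupferman and Maor \cite{DKM} showed that, because of branch points, $C^2$ isometric immersions are in general not dense among those of finite bending energy. Branch points have negative index, so they also remove the topological obstruction on closed surfaces. Indeed, there are triply periodic $C^{1,1}$ surfaces with $-1\le K\le-1/9$ (Remark \ref{sharp}).

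To our knowledge, it has remained undecided whether branching allows a closed or periodic surface to have \emph{constant} negative curvature. Our first result, Theorem \ref{main}, shows that it does not.

There are two difficulties. The first is that the asymptotic directions are only measurable. The treatments in \cite{DS,SV} start from an asymptotic parametrization or from $C^2$ pieces. We cannot assume such a structure: jumps of $S$ travel along asymptotic curves, and on a closed surface these may be dense. Proposition \ref{net} constructs asymptotic Chebyshev coordinates off a finite set for every bounded solution. It combines the loop group splitting for the sine-Gordon equation, due to Krichever \cite{Kr} and Toda \cite{To}, with the factorization of rank-one Lipschitz maps through trees. We use the latter in the form proved by Esmayli and Haj\l asz \cite{EH}, following Wenger and Young \cite{WY}.

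The second difficulty is that Hilbert's argument needs a large coordinate rectangle, whereas all large rectangles may contain branch points. We use instead long thin rectangles of fixed small area, and average over their position. Most of them avoid the branch points. The Hazzidakis formula expresses their total curvature through the increments of the net angle along their two short sides, and these increments tend to zero in measure. This idea is related to von Neumann's argument for the absence of measurable eigenfunctions of certain special flows \cite{vN}.

The averaging argument applies to any metric. It gives our second result, Theorem \ref{cheb}: finitely many singular points never suffice to cover a closed surface of nonzero total curvature by a uniformly nondegenerate Chebyshev net. This complements the existence theory for nets in \cite{BIM,Gh} and the computation of approximate nets with singularities in \cite{SCBV}. Our third result, Theorem \ref{gap}, is a consequence for smooth surfaces. We make no assertion about unbounded $S$, or about immersions of the hyperbolic plane without cocompact symmetry.

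Section 2 contains the definitions and the statements. The asymptotic net is constructed in Section 3. Section 4 gives the averaging argument and proves the first two theorems, and Section 5 proves the third. The integration of a flat connection with bounded coefficients is carried out in the Appendix.

\section{Preliminaries and Main Results}

\subsection{Notations}

Let $\Sigma$ be an oriented surface with a $C^{1,1}$ atlas and a locally Lipschitz metric $g$. Write $J$ for the rotation by $\pi/2$ and $dA$ for the area form. A \emph{frame} is a Lipschitz unit vector field $e$ on an open set. It defines the forms
\[
\vartheta=g(e,\cdot)+i\,g(Je,\cdot),\qquad \omega=g(\nabla e,Je).
\]
The form $\omega$ is real and bounded, and
\begin{equation}\label{torsion}
d\vartheta+i\omega\wedge\vartheta=0,\qquad \vartheta\wedge\bar\vartheta=-2i\,dA .
\end{equation}
Derivatives are taken in the sense of distributions. We say that $g$ has \emph{bounded curvature} $K\in L^\infty$ if, in every frame,
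\begin{equation}\label{curv}
d\omega=-K\,dA .
\end{equation}
A \emph{bounded Codazzi tensor} is a symmetric $S\in L^\infty(\operatorname{End}T\Sigma)$ such that $\sigma=\vartheta\circ S$ satisfies
\begin{equation}\label{cod}
d\sigma+i\omega\wedge\sigma=0 .
\end{equation}

Pullback commutes with $d$ in two situations that we need: for smooth forms under Lipschitz maps, and for bounded forms with bounded differential under bi-Lipschitz maps. Both facts follow by mollification.

In particular, let $f$ be a two-sided $C^{1,1}$ immersion of $\Sigma$ in a three-manifold $N$ of constant curvature $c$. An adapted orthonormal frame along $f$ is a Lipschitz map into the frame bundle of $N$. Pulling back the structure equations of $N$ shows that the shape operator is a locally bounded Codazzi tensor, and that the induced metric satisfies \eqref{curv} with $K=c+\det S$. This is the meaning of \eqref{GC}.

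\subsection{Chebyshev nets and the Hazzidakis formula}

Let $\psi$ be an orientation preserving bi-Lipschitz map from an open rectangle onto an open subset of $\Sigma$. In a frame, write
\[
\psi^*\vartheta=a\,du+b\,dv,\qquad \psi^*\omega=\omega_1du+\omega_2dv .
\]
We call $\psi$ a \emph{Chebyshev chart} if
\begin{equation}\label{chart}
|a|=|b|=1,\qquad \partial_va+i\omega_2a=0,\qquad \partial_ub+i\omega_1b=0 .
\end{equation}
These conditions do not depend on the frame. They say that $\psi_u$ and $\psi_v$ are unit vectors, each parallel along the other family of coordinate curves. For $C^2$ charts the two differential equations follow from $|a|=|b|=1$, because $\nabla_v\psi_u=\nabla_u\psi_v$ is orthogonal to both vectors. The same holds for piecewise $C^2$ charts with creases along coordinate lines.

The \emph{net angle} $\varphi\in(0,\pi)$ is defined almost everywhere by
\[
E:=\bar a\,b=e^{i\varphi}.
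\]
Then $\psi^*dA=\sin\varphi\,du\wedge dv$. We put $q=K\sin\varphi$.

\begin{definition}\label{defnet}
Let $\Sigma$ be closed and let $Z\subset\Sigma$ be finite. A \emph{Chebyshev net with singular set $Z$} is an atlas of $\Sigma\setminus Z$ by Chebyshev charts whose transition maps have locally the form $\zeta\mapsto i^k\zeta+\mathrm{const}$, where $\zeta=u+iv$ and $k\in\mathbb Z$. It is \emph{uniformly nondegenerate} if there is $s_0>0$ such that $\sin\varphi\ge s_0$ almost everywhere in all charts.
\end{definition}

The following version of the Hazzidakis formula requires no derivative of $\varphi$.

\begin{lemma}\label{hazz}
Let $g$ have bounded curvature. Let $\psi$ map an open rectangle into the domain of a frame, and suppose that $\psi$ is locally a Chebyshev chart. Fix $w>0$. For almost every $(u,v)$ such that the square $[u,u+w]\times[v,v+w]$ lies in the rectangle,
\begin{equation}\label{H}
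\frac{E(u+w,v+w)}{E(u,v+w)}=\frac{E(u+w,v)}{E(u,v)}\,
\exp\Big(-i\int_u^{u+w}\!\!\int_v^{v+w}q\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $(u_0,v_0)$ be a point of the rectangle and put $\Theta(u,v)=\int_{u_0}^u\int_{v_0}^vq$. By \eqref{curv}, the bounded form $\psi^*\omega+\Theta_v\,dv$ is closed. It therefore equals $d\xi$ for a real Lipschitz function $\xi$, so that $\omega_1=\xi_u$ and $\omega_2=(\xi-\Theta)_v$. By \eqref{chart},
\[
a\,e^{i(\xi-\Theta)}=a_0(u),\qquad b\,e^{i\xi}=b_0(v)
\]
for some measurable unimodular functions $a_0,b_0$. Thus $E=\bar a_0(u)\,b_0(v)\,e^{-i\Theta}$ almost everywhere. For almost every $(u,v)$ this identity holds at all four corners of the square, and \eqref{H} follows.
\end{proof}

\subsection{Main results}

\begin{theorem}[Hilbert's theorem for closed $C^{1,1}$ surfaces]\label{main}
Let $(\Sigma,g)$ be closed, with constant curvature $K$. If it carries a bounded Codazzi tensor whose determinant equals a negative constant almost everywhere, then $K=0$.

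Consequently, if a closed surface, orientable or not, is $C^{1,1}$ immersed in a three-manifold of constant curvature $c$ and has constant Gauss curvature $K<c$, then $K=0$.
\end{theorem}

\begin{corollary}\label{cor}
{\rm(i)} No closed surface of constant negative curvature has a $C^{1,1}$ isometric immersion in $\mathbb S^3$ or in a flat three-torus.

{\rm(ii)} Let $\mathcal G$ be a discrete cocompact group of isometries of $\mathbb H^2$. No $C^{1,1}_{\rm loc}$ isometric immersion $\mathbb H^2\to\R^3$ is equivariant under a homomorphism $\mathcal G\to\operatorname{Isom}(\R^3)$, whether or not the image of the homomorphism is discrete.
\end{corollary}

\begin{theorem}[Obstruction to singular Chebyshev nets]\label{cheb}
Let $(\Sigma,g)$ be closed, with bounded curvature $K$. If it carries a uniformly nondegenerate Chebyshev net with finite singular set, then
\[
\int_\Sigma K\,dA=0 .
\]
In particular, no smooth metric on a closed oriented surface with $\chi(\Sigma)\ne0$ admits such a net.
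\end{theorem}

A smooth triply periodic surface of negative Euler characteristic always has points where $K\ge0$. This alone does not prevent $K$ from being nearly constant outside a set of small area. The next theorem does.

\begin{theorem}[Curvature gap]\label{gap}
Let $N$ be a closed three-manifold of constant curvature $c\ge0$, and let $\Lambda,V_0>0$. There is $\eta>0$ with the following property. If a closed connected surface $\Sigma$ with $\chi(\Sigma)<0$ is smoothly immersed in $N$, with area at most $V_0$ and principal curvatures in $[-\Lambda,\Lambda]$, then
\[
\int_\Sigma|K-\bar K|\,dA\ge\eta,\qquad\text{where }\ \bar K=\frac{2\pi\chi(\Sigma)}{\operatorname{area}(\Sigma)} .
\]
\end{theorem}

\begin{remark}\label{sharp}\rm
Three classical examples show the role of the hypotheses.

(a) The case $K=0$ of Theorem \ref{main} occurs for the Clifford torus in $\mathbb S^3$.

(b) Constant curvature cannot be weakened to pinched negative curvature. The patch $z=xy$, $|x|,|y|\le1$, is bounded by four edges of a regular tetrahedron and has $-1\le K\le-1/9$. Continue it by half-turns about its edges, as in the construction of Schwarz's D surface. Tangent planes agree along each edge, and six copies with angle $\pi/3$ close up around each vertex. The result is a triply periodic $C^{1,1}$ surface.

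(c) Uniform nondegeneracy is needed in Theorem \ref{cheb}. On the round sphere $ds^2+\sin^2s\,d\theta^2$, set
\[
\sin\tfrac\varphi2=\tfrac12\sin s,\qquad d(u+v)=\frac{ds}{\cos(\varphi/2)},\qquad u-v=2\theta .
\]
The metric becomes $du^2+2\cos\varphi\,du\,dv+dv^2$. This net is singular only at the two poles, where $\varphi\to0$.
\end{remark}

\section{Asymptotic Coordinates for Bounded Codazzi Tensors}

We need one external result. A \emph{metric tree} is a geodesic metric space in which any two points are joined by a unique arc.

\begin{lemma}[{\cite[Theorem 1.1]{EH}}]\label{tree}
Let $Q\subset\R^2$ be a closed square and let $\Phi:Q\to\R^2$ be Lipschitz, with $\operatorname{rank}d\Phi\le1$ almost everywhere. Then $\Phi=\gamma\circ\pi$, where $T$ is a metric tree and $\pi:Q\to T$, $\gamma:T\to\R^2$ are Lipschitz.
\end{lemma}

The aim of this section is the following statement.

\begin{proposition}\label{net}
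Let $(\Sigma,g)$ be closed, with constant curvature $K$, and let $S$ be a bounded Codazzi tensor with $\det S=-1$ almost everywhere. Then $\Sigma$ carries a uniformly nondegenerate Chebyshev net with finite singular set.
\end{proposition}

Since $S$ is symmetric, $JS$ has trace $0$ and determinant $-1$. Hence
\[
P_\pm=\tfrac12(I\pm JS)
\]
are complementary projections of rank one. Their ranges are the asymptotic directions. In a frame, put $\alpha_\pm=\vartheta\circ P_\pm=\frac12(\vartheta\pm i\sigma)$. By \eqref{torsion}, \eqref{cod} and the rank condition,
\begin{equation}\label{alpha}
\alpha_++\alpha_-=\vartheta,\qquad d\alpha_\pm+i\omega\wedge\alpha_\pm=0,\qquad \alpha_\pm\wedge\bar\alpha_\pm=0 .
\end{equation}

\subsection{Integrating factors}

The next lemma is the only step that needs $K$ to be constant.

\begin{lemma}\label{factor}
Near any $x_0\in\Sigma$ there are Lipschitz functions $\Phi_\pm$ with values in $\C$, and continuous fields $L_\pm$ of real-linear maps of $\C$, such that
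\[
d\Phi_\pm=L_\pm\circ\alpha_\pm,\qquad L_\pm(x_0)=\mathrm{id}.
\]
\end{lemma}

\begin{proof}
For $\lambda\in\C\setminus\{0\}$ consider the matrix-valued form
\begin{equation}\label{A}
A(\lambda)=\lambda A_++A_0+\lambda^{-1}A_-,\qquad
A_0=\frac i2\begin{pmatrix}\omega&0\\0&-\omega\end{pmatrix},\quad
A_\pm=\begin{pmatrix}0&\alpha_\pm\\-\frac K4\bar\alpha_\pm&0\end{pmatrix}.
\end{equation}
Let $\W$ be the Banach algebra of series $\sum_{k\in\mathbb Z}F_k\lambda^k$ of complex $2\times2$ matrices, with norm $\sum|F_k|$. Lemma \ref{frame} in the Appendix provides a Lipschitz map $F$ from a neighbourhood of $x_0$ to $\W$ with
\[
dF=FA,\qquad F(x_0)=I .
\]

Write $\W=\W_{>0}\oplus\W_{\le0}$ according to the sign of $k$. Both summands are closed subalgebras. The multiplication map
\[
(I+\W_{>0})\times\W_{\le0}\longrightarrow\W
\]
has invertible derivative at $(I,I)$. By the inverse function theorem, $F=GH$ near $x_0$, where $G$ and $H$ are Lipschitz maps into $I+\W_{>0}$ and $\W_{\le0}$, both equal to $I$ at $x_0$. Near $x_0$ their inverses are given by Neumann series and lie in the same two sets.

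Lipschitz maps from planar domains to $\ell^1$ are differentiable almost everywhere, since $\ell^1$ has the Radon--Nikod\'ym property. So we may differentiate $F=GH$ and obtain
\[
G^{-1}dG=HAH^{-1}-dH\,H^{-1}.
\]
Comparing the coefficients of $\lambda^1$ gives
\[
dG_1=H_0A_+H_0^{-1}.
\]
Let $\Phi_+$ be the $(1,2)$ entry of $G_1$. Then $d\Phi_+=\ell_1\alpha_++\ell_2\bar\alpha_+$, where $\ell_1,\ell_2$ are continuous, $\ell_1(x_0)=1$ and $\ell_2(x_0)=0$. This is the assertion for $\Phi_+$. Replacing $\lambda$ by $\lambda^{-1}$ gives $\Phi_-$.
\end{proof}

\subsection{Local product structure}

\begin{lemma}\label{product}
Every $x_0\in\Sigma$ has a neighbourhood $V$ in which all but finitely many points have the following property. Near the point there are bi-Lipschitz coordinates $(u,v)$, ranging over an open rectangle, in which
\begin{equation}\label{ab}
\alpha_+=a\,du,\qquad\alpha_-=b\,dv
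\end{equation}
for some bounded measurable functions $a,b$.
\end{lemma}

\begin{proof}
\textbf{Step 1. An embedding in a product of trees.} Put $\Phi=\Phi_++\Phi_-$. Then
\[
d\Phi=\vartheta+(L_+-\mathrm{id})\alpha_++(L_--\mathrm{id})\alpha_- ,
\]
and the forms $\alpha_\pm$ are bounded. On a small closed coordinate square $Q$ centred at $x_0$, the differential $d\Phi$ is therefore uniformly close to the invertible linear map $\vartheta(x_0)$. So we can choose $Q$ such that $\Phi:Q\to\C$ is a bi-Lipschitz embedding and $L_\pm$ are invertible on $Q$.

Both $\Phi_\pm$ have rank one almost everywhere. Lemma \ref{tree} gives Lipschitz factorizations $\Phi_\pm=\gamma_\pm\circ\pi_\pm$ through metric trees $T_\pm$. Replacing $T_\pm$ by $\pi_\pm(Q)$, we may assume that they are compact. Set
\[
\Pi=(\pi_+,\pi_-):Q\to T_+\times T_-,\qquad \Gamma(s,t)=\gamma_+(s)+\gamma_-(t).
\]
Since $\Gamma\circ\Pi=\Phi$ and $\Gamma$ is Lipschitz, $\Pi$ is a bi-Lipschitz embedding.

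\medskip
\textbf{Step 2. Reduction to finite trees.} Let $2r=\dist(\Phi(x_0),\Phi(\partial Q))$, and let $B$ be the open disc of radius $r$ about $\Phi(x_0)$. Then $B\subset\Phi(\operatorname{int}Q)$. Put $V=\Phi^{-1}(B)$.

Let $T'_\pm\subset T_\pm$ be the finite tree spanned by a finite $\varepsilon$-dense subset. The nearest point retraction $\rho_\pm:T_\pm\to T'_\pm$ is continuous, moves points by at most $\varepsilon$, and is constant on each component of $T_\pm\setminus T'_\pm$. These components are disjoint open subsets of a separable space. Hence
\[
Y_\pm=\rho_\pm(T_\pm\setminus T'_\pm)
\]
is countable. Write $\rho=(\rho_+,\rho_-)$ and $X=T'_+\times T'_-$. Fix $\varepsilon$ so small that $|\Gamma\circ\rho\circ\Pi-\Phi|<r$ on $Q$. We claim that
\begin{equation}\label{finite}
\Pi(V)\subset X .
\end{equation}

By homotopy invariance, $\Gamma\circ\rho\circ\Pi$ has the same nonzero degree as $\Phi$ at each $y\in B$. So for each $y\in B$ there is $x\in Q$ with $\Gamma(\rho(\Pi(x)))=y$. The set
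\[
\Gamma\big((Y_+\times T'_-)\cup(T'_+\times Y_-)\big)
\]
is a countable union of Lipschitz curves and has area zero. If $y$ lies outside it, then $\rho_\pm(\pi_\pm(x))\notin Y_\pm$, which forces $\pi_\pm(x)\in T'_\pm$. In that case $\Pi(x)=\rho(\Pi(x))\in X$ and $\Phi(x)=y$. Thus $\Pi(\Phi^{-1}(y))\in X$ for almost every $y\in B$. As $X$ is closed, \eqref{finite} follows by continuity.

\medskip
\textbf{Step 3. Coordinates.} The space $X$ is a finite complex of rectangles. Since $\Pi$ is injective, only finitely many points of $V$ are mapped to vertices. Let $x\in V$ be any other point.

Then $\Pi(x)$ has arbitrarily small open neighbourhoods $O$ in $X$ that are products of an interval in one tree and a finite star in the other. Such an $O$ consists of finitely many open rectangles, which we call pages, attached along a common spine through $\Pi(x)$. Choose $O$ disjoint from the compact set $\Pi(Q\setminus V)$. Then $\Pi(V)\cap O=\Pi(Q)\cap O$ is closed in $O$. By \eqref{finite} and invariance of domain, its intersection with each page is also open in that page. So each page is either contained in $\Pi(V)$ or disjoint from it.

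The set $\Pi(V)\cap O$ is homeomorphic to a nonempty open subset of the plane, so it is not contained in the spine. Being closed in $O$, it is the union of the spine and $j\ge1$ pages. Such a union is a surface without boundary only if $j=2$. Therefore $\Pi(V)\cap O$ is the product of an open arc in $T_+$ and an open arc in $T_-$.

Arclength on these two arcs defines bi-Lipschitz coordinates $(u,v)$ near $x$. In them $\Phi_+$ depends only on $u$, and $\Phi_-$ only on $v$. Since $\alpha_\pm=L_\pm^{-1}d\Phi_\pm$, we obtain \eqref{ab}.
\end{proof}

\subsection{Proof of Proposition \ref{net}}

Take coordinates as in Lemma \ref{product}. In them, \eqref{alpha} reads
\begin{equation}\label{par}
\vartheta=a\,du+b\,dv,\qquad \partial_va+i\omega_2a=0,\qquad\partial_ub+i\omega_1b=0 .
\end{equation}
For almost every $u$, the function $a(u,\cdot)$ is thus Lipschitz, and it has constant modulus because $\omega_2$ is real. So $|a|$ depends only on $u$. In the same way $|b|$ depends only on $v$. Both are bounded above and away from zero, since the coordinates are bi-Lipschitz.

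Replace $u$ by $\int|a|\,du$ and $v$ by $\pm\int|b|\,dv$, with the sign that makes the chart positively oriented. The new coordinates are bi-Lipschitz and satisfy \eqref{ab}, hence \eqref{par}, with $|a|=|b|=1$. They form a Chebyshev chart. By compactness and Lemma \ref{product}, such charts cover the complement of a finite set $Z$.

On the overlap of two such charts, $a\,du=a'du'$ and $b\,dv=b'dv'$. Locally $u'$ is therefore a function of $u$, with derivative $\pm1$ almost everywhere, and likewise $v'$ is a function of $v$. These functions are injective, hence monotone, hence affine. Since orientation is preserved, the transition map is locally $\zeta\mapsto\pm\zeta+\mathrm{const}$.

Finally, $P_+$ is the projection onto $\psi_u$ along $\psi_v$, and its operator norm is $1/\sin\varphi$. Hence
\[
\sin\varphi\ge\frac{2}{1+\|S\|_{L^\infty}}
\]
almost everywhere in every chart. \qed

\section{Total Curvature of a Chebyshev Net}

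\subsection{The associated translation surface}

Assume the hypotheses of Theorem \ref{cheb}. Composing a Chebyshev chart with $\zeta\mapsto i\zeta$ gives another one, with the same value of $\sin\varphi$. We enlarge the atlas so that it is closed under this operation. Each point of $\Sigma\setminus Z$ then has exactly four germs of charts up to translation. These germs form a four-sheeted covering
\[
p:M\to\Sigma\setminus Z,
\]
and $M$ has an atlas whose transition maps are translations. The functions $E$ and $q$ and the measure $m=du\,dv$ are globally defined on $M$. They satisfy
\begin{equation}\label{total}
|q|\le\|K\|_\infty,\qquad \int_Mq\,dm=4\int_\Sigma K\,dA .
\end{equation}

For small $w>0$ put $M_w=\{x\in M:\dist_g(p(x),Z)>3w\}$, with $M_w=M$ if $Z$ is empty. Since $p^*dA\ge s_0\,dm$ and $Z$ is finite,
\begin{equation}\label{small}
m(M)<\infty,\qquad m(M\setminus M_w)\le C_0w^2,
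\end{equation}
with $C_0$ independent of $w$.

Write $x+\zeta$ for the endpoint of the straight segment in $M$ that starts at $x$ and has displacement $\zeta=u+iv$, when this segment exists. For fixed $\zeta$, the map $x\mapsto x+\zeta$ is a local translation. It is injective, because the segment can be run backwards. Hence it preserves $m$ from its domain onto its image.

The projection of such a segment to $\Sigma$ has length at most $|u|+|v|$, and $p$ is proper. So for $x\in M_w$ the map $\zeta\mapsto x+\zeta$ is defined on the whole square $|u|,|v|<3w/2$. Its composition with $p$ is locally a Chebyshev chart. For small $w$ the image of this composition lies in the domain of a frame.

For $x\in M_w$ define
\[
D(x)=\frac{E(x+w)}{E(x)},\qquad h(x)=\int_0^w\!\!\int_0^wq\big(x+(u+iv)\big)\,du\,dv .
\]
Applying Lemma \ref{hazz} to countably many of the squares above, we find
\begin{equation}\label{cocycle}
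D(x+iw)=D(x)\,e^{-ih(x)}
\end{equation}
for almost every $x\in M_w$ with $x+iw\in M_w$. Moreover,
\begin{equation}\label{cont}
\epsilon(w):=\int_{M_w}|D-1|\,dm=\int_{M_w}|E(x+w)-E(x)|\,dm\longrightarrow0\qquad(w\to0).
\end{equation}
Indeed, on a compact subset of $M$ this is the continuity of translations in $L^1$. The complement of the compact subset can be given arbitrarily small measure, and $|E|=1$.

\subsection{Proof of Theorem \ref{cheb}}

Fix $\delta>0$ with $\delta\|K\|_\infty\le\pi$. For a large integer $n$, define $w$ by $nw^2=\delta$. Given $x\in M$, set $x_0=x$, and set $x_{j+1}=x_j+iw$ as long as $x_j\in M_w$. Let
\[
\Omega=\{x\in M:\ x_0,\dots,x_n\text{ are defined and belong to }M_w\}.
\]

\textbf{Most rectangles avoid the singular set.} If $x\notin\Omega$, there is a first index $j\le n$ with $x_j\notin M_w$. For each $j$, the map $x\mapsto x_j$ is injective and preserves measure. By \eqref{small},
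\begin{equation}\label{bad}
m(M\setminus\Omega)\le(n+1)C_0w^2\le2C_0\delta .
\end{equation}
For $x\in\Omega$ put
\[
R(x)=\sum_{j=0}^{n-1}h(x_j).
\]
This is the total curvature, counted with multiplicity, of the rectangle with corner $x$, width $w$ and length $nw$. We estimate its integral in two ways.

\medskip
\textbf{Estimate from the short sides.} By \eqref{cocycle}, $D(x_n)=D(x_0)e^{-iR(x)}$ for almost every $x\in\Omega$. Also $|R|\le\delta\|K\|_\infty\le\pi$. Therefore
\[
|R(x)|\le\frac\pi2\big|e^{-iR(x)}-1\big|\le\frac\pi2\big(|D(x_n)-1|+|D(x_0)-1|\big).
\]
Since $x\mapsto x_n$ is injective and preserves measure, this yields
\begin{equation}\label{upper}
\int_\Omega|R|\,dm\le\pi\,\epsilon(w).
\end{equation}

\textbf{Estimate from the interior.} Fix $j<n$ and $\zeta\in[0,w]+i[0,w]$. The map $x\mapsto x_j+\zeta$ is injective on $\Omega$ and preserves measure, so the complement of its image has measure $m(M\setminus\Omega)$. By \eqref{bad},
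\[
\Big|\int_\Omega q(x_j+\zeta)\,dm(x)-\int_Mq\,dm\Big|\le2C_0\|K\|_\infty\,\delta .
\]
Integrating in $\zeta$ and summing over $j$, we obtain
\begin{equation}\label{lower}
\Big|\int_\Omega R\,dm-\delta\int_Mq\,dm\Big|\le2C_0\|K\|_\infty\,\delta^2 .
\end{equation}

\textbf{Conclusion.} From \eqref{upper} and \eqref{lower},
\[
\Big|\int_Mq\,dm\Big|\le\frac{\pi\,\epsilon(w)}{\delta}+2C_0\|K\|_\infty\,\delta .
\]
Let $n\to\infty$ with $\delta$ fixed, using \eqref{cont}, and then let $\delta\to0$. We get $\int_Mq\,dm=0$, and \eqref{total} gives $\int_\Sigma K\,dA=0$. The last assertion of the theorem follows from the Gauss--Bonnet formula. \qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

Multiplying the Codazzi tensor by a constant, we may assume that its determinant is $-1$. Proposition \ref{net} and Theorem \ref{cheb} give $K\cdot\operatorname{area}(\Sigma)=0$, so $K=0$.

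For an immersed surface, pass to a finite cover that is oriented and two-sided. By Section 2.1, the shape operator is a bounded Codazzi tensor with determinant $K-c<0$. This proves Theorem \ref{main}. Corollary \ref{cor}(i) is the case $K<0\le c$.

For (ii), use Selberg's lemma to pass to a torsion-free subgroup of finite index that preserves the orientations of both $\mathbb H^2$ and $\R^3$. The shape operator of an equivariant immersion is invariant under this subgroup. It descends to a bounded Codazzi tensor with determinant $-1$ on a closed hyperbolic surface, contradicting Theorem \ref{main}. \qed

\section{The Curvature Gap}

We use the following compactness theorem, due to Langer \cite{La} in $\R^3$ and to Breuning \cite{Br} in any codimension.

\begin{lemma}\label{compact}
Let $f_j:\Sigma_j\to\R^d$ be smooth immersions of closed connected surfaces into a fixed bounded set, with uniformly bounded areas and second fundamental forms. Then, along a subsequence, there are a closed surface $\Sigma$ and $C^1$ diffeomorphisms $\phi_j:\Sigma\to\Sigma_j$ such that $f_j\circ\phi_j$ converges in $C^1$ to an immersion.
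\end{lemma}

\begin{proof}[Proof of Theorem \ref{gap}]
Suppose that immersions $f_j$ satisfy the hypotheses and that $\int|K_j-\bar K_j|\,dA\to0$. We have $c-\Lambda^2\le\bar K_j\le-2\pi/V_0$, so we may assume that $\bar K_j\to K_*<0$. Embed $N$ isometrically in some $\R^d$ by Nash's theorem. The second fundamental forms of the $f_j$ in $\R^d$ remain bounded. Lemma \ref{compact} gives a $C^1$ limit immersion $f:\Sigma\to N$.

Near any point of $\Sigma$, in suitable coordinates on $N$, the immersions are graphs of functions $z_j$ over a common disc, with $z_j\to z$ in $C^1$. The bound on the principal curvatures bounds $D^2z_j$. Hence $z\in C^{1,1}$, and the graph charts make $f$ a $C^{1,1}$ immersion.

In these charts, $\det S_j$ is a linear combination of $\det D^2z_j$, the entries of $D^2z_j$, and $1$. The coefficients are continuous functions of $(x,z_j,\nabla z_j)$ and converge uniformly. Also $D^2z_j\to D^2z$ weakly-$*$ in $L^\infty$. The identity
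\[
\det D^2z=\partial_1(\partial_1z\,\partial_{22}z)-\partial_2(\partial_1z\,\partial_{12}z)
\]
shows that $\det D^2z_j\to\det D^2z$ in the same sense. So $\det S_j\to\det S$ weakly-$*$.

On the other hand, $\det S_j=K_j-c\to K_*-c$ in $L^1$ on the disc. Thus $f$ has constant Gauss curvature $K_*<0\le c$, which contradicts Theorem \ref{main}.
\end{proof}

\section{Appendix}

Flat connections with bounded coefficients were integrated by Mardare \cite{Ma}. We include a proof because we also need the dependence on $\lambda$.

\begin{lemma}\label{frame}
Assume \eqref{torsion}, \eqref{curv} with constant $K$, and \eqref{alpha}. Let $A$ be given by \eqref{A}. Near $x_0$ there is a Lipschitz map $F$ with values in $\W$ such that $dF=FA$ and $F(x_0)=I$.
\end{lemma}

\begin{proof}
Put $\beta=\lambda\alpha_++\lambda^{-1}\alpha_-$ and $\tilde\beta=\lambda\bar\alpha_++\lambda^{-1}\bar\alpha_-$. Since $K$ is constant, the off-diagonal entries of $dA+A\wedge A$ are
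\[
d\beta+i\omega\wedge\beta\qquad\text{and}\qquad-\tfrac K4\big(d\tilde\beta-i\omega\wedge\tilde\beta\big).
\]
Both vanish by \eqref{alpha}. Next,
\[
\beta\wedge\tilde\beta=\alpha_+\wedge\bar\alpha_-+\alpha_-\wedge\bar\alpha_+=\vartheta\wedge\bar\vartheta=-2i\,dA .
\]
The diagonal entries are $\pm\big(\frac i2d\omega-\frac K4\beta\wedge\tilde\beta\big)$, and they vanish by \eqref{curv}. Thus the connection $A(\lambda)$ is flat for every $\lambda\neq0$.

Work on a small coordinate square centred at $x_0=0$, and let $1/3\le|\lambda|\le3$. All bounds below are uniform in $\lambda$. Write $A=U_1dx_1+U_2dx_2$, and let a superscript $\varepsilon$ on the coefficients denote mollification in $x$. By flatness,
\[
\mathcal R^\varepsilon:=\partial_1U_2^\varepsilon-\partial_2U_1^\varepsilon+[U_1^\varepsilon,U_2^\varepsilon]
=[U_1^\varepsilon,U_2^\varepsilon]-[U_1,U_2]^\varepsilon .
\]
So $\mathcal R^\varepsilon$ is uniformly bounded and tends to zero in $L^1$.

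Define $F^\varepsilon$ by the ordinary differential equations
\[
F^\varepsilon(0)=I,\qquad \partial_1F^\varepsilon=F^\varepsilon U_1^\varepsilon\ \text{ on }\{x_2=0\},\qquad \partial_2F^\varepsilon=F^\varepsilon U_2^\varepsilon .
\]
It is uniformly bounded and holomorphic in $\lambda$. The defect $\mathcal E^\varepsilon=\partial_1F^\varepsilon-F^\varepsilon U_1^\varepsilon$ vanishes on $\{x_2=0\}$ and satisfies
\[
\partial_2\mathcal E^\varepsilon=\mathcal E^\varepsilon U_2^\varepsilon+F^\varepsilon\mathcal R^\varepsilon .
\]
By Gronwall's inequality, $|\mathcal E^\varepsilon(x)|\le C\int|\mathcal R^\varepsilon(x_1,t)|\,dt$. Hence $\mathcal E^\varepsilon$ is uniformly bounded and tends to zero in $L^1$. In particular, the $F^\varepsilon$ are uniformly Lipschitz in $x$.

By Cauchy's estimates and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly for $1/3<|\lambda|<3$. The limit $F$ is holomorphic in $\lambda$, uniformly Lipschitz in $x$, and satisfies $dF=FA$ and $F(0)=I$. Cauchy's formula on the circles $|\lambda|=2^{\pm1}$ shows that its Laurent coefficients $F_k$ have Lipschitz norms at most $C2^{-|k|}$. So $F$ is Lipschitz with values in $\W$.
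\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Br} P. Breuning, Immersions with bounded second fundamental form, J. Geom. Anal. 25 (2015), 1344--1386.

\bibitem{BIM} Yu. D. Burago, S. V. Ivanov and S. G. Malev, Remarks on Chebyshev coordinates, J. Math. Sci. 140 (2007), 497--501.

\bibitem{DKM} G. Derfner, R. Kupferman and C. Maor, Branch points and non-density for finite-bending isometric immersions of hyperbolic surfaces, arXiv:2608.10550.

\bibitem{DS} J. F. Dorfmeister and I. Sterling, Pseudo-spherical surfaces of low differentiability, Adv. Geom. 16 (2016), 1--20.

\bibitem{Ef} N. V. Efimov, Generation of singularities on surfaces of negative curvature, Mat. Sb. 64 (1964), 286--320.

\bibitem{EH} B. Esmayli and P. Haj\l asz, Lipschitz mappings, metric differentiability, and factorization through metric trees, J. London Math. Soc. 106 (2022); arXiv:2106.15763.

\bibitem{GV} J. A. Gemmer and S. C. Venkataramani, Shape selection in non-Euclidean plates, Physica D 240 (2011), 1536--1552.

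\bibitem{Gh} \'E. Ghys, Sur la coupe des v\^etements: variation autour d'un th\`eme de Tchebychev, Enseign. Math. 57 (2011), 165--208.

\bibitem{HW} P. Hartman and A. Wintner, On the asymptotic curves of a surface, Amer. J. Math. 73 (1951), 149--172.

\bibitem{Ha} J. N. Hazzidakis, \"Uber einige Eigenschaften der Fl\"achen mit constantem Kr\"ummungsmass, J. Reine Angew. Math. 88 (1880), 68--73.

\bibitem{Hi} D. Hilbert, Ueber Fl\"achen von constanter Gaussscher Kr\"ummung, Trans. Amer. Math. Soc. 2 (1901), 87--99.

\bibitem{Hy} S. Hyde et al., \emph{The Language of Shape}, Elsevier, 1997.

\bibitem{Kr} I. M. Krichever, An analogue of d'Alembert's formula for the equations of the principal chiral field and for the sine-Gordon equation, Soviet Math. Dokl. 22 (1980).

\bibitem{Ku} N. H. Kuiper, On $C^1$-isometric imbeddings I, II, Indag. Math. 17 (1955).

\bibitem{La} J. Langer, A compactness theorem for surfaces with $L_p$-bounded second fundamental form, Math. Ann. 270 (1985), 223--234.

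\bibitem{Ma} S. Mardare, The fundamental theorem of surface theory for surfaces with little regularity, J. Elasticity 73 (2003), 251--290.

\bibitem{Ro} E. R. Rozendorn, Surfaces of negative curvature, in \emph{Geometry III}, Encyclopaedia Math. Sci. 48, Springer, 1992.

\bibitem{SCBV} A. O. Sageman-Furnas, A. Chern, M. Ben-Chen and A. Vaxman, Chebyshev nets from commuting PolyVector fields, ACM Trans. Graph. 38 (2019), Article 172.

\bibitem{SV} T. L. Shearman and S. C. Venkataramani, Distributed branch points and the shape of elastic surfaces with constant negative curvature, J. Nonlinear Sci. 31 (2021); arXiv:2006.14461.

\bibitem{To} M. Toda, Initial value problems of the sine-Gordon equation and geometric solutions, Ann. Global Anal. Geom. 27 (2005), 257--271.

\bibitem{vN} J. von Neumann, Zur Operatorenmethode in der klassischen Mechanik, Ann. of Math. 33 (1932), 587--642.

\bibitem{WY} S. Wenger and R. Young, Lipschitz homotopy groups of the Heisenberg groups, Geom. Funct. Anal. 24 (2014), 387--402.

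\end{thebibliography}
\end{document}
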